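# The structure group of every spherical space form, and the ρ-invariant at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the free topological actions of an arbitrary finite group on an odd-dimensional sphere of dimension at least 5, within each simple homotopy type. The structure group is the reduced Wall group plus an explicit finite group, and we give formulas for invariants that detect the latter. We also prove, for every closed oriented odd-dimensional manifold with finite fundamental group, a 2-local formula for the ρ-invariant of a simple homotopy equivalence modulo 4 in terms of its normal invariant.

## 1. Introduction

Throughout, $G$ is a finite group, $n=2d-1\ge5$ and $c=\lfloor (d-1)/2\rfloor$. Manifolds are closed, connected, oriented and topological unless stated otherwise. We write $\mathcal S(M)$ for the simple structure group and $\mathcal N(M)=[M,\mathrm{G/TOP}]$. We put
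$$L_k(G)=L^s_k(\mathbb ZG),\qquad \widetilde L(G)=L_{2d}(G)/L_{2d}(1).$$

A *spherical space form* is the quotient $X=S^n/G$ of a free action. The elements of $\mathcal S(X)$ are the oriented conjugacy classes of free $G$-actions on $S^n$ with the same oriented equivariant simple homotopy type as the given action.

### Previous results

The space form problem asks which groups act freely on spheres, and how the actions are classified [Ha]. Madsen, Thomas and Wall [MTW] answered the first question; see [Ma] for the question of dimensions.

The group $\mathcal S(X)$ was computed for $G=C_2$ and for cyclic groups of odd order in [LdM] and [W1, Ch. 14]. Macko and Wegner [MW1, MW2] computed it for all cyclic groups, and [BMNR] treats lens spaces times discs. The torsion invariants of Macko and Wegner depend on a choice of splitting, and they ask for a calculational description of them [MW1, §1].

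For noncyclic groups see [W4, Th]. Away from 2 the problem reduces to Wall's theorem by transfer. To my knowledge, $\mathcal S(X)$ has not been computed for any group with noncyclic Sylow 2-subgroup.

For general finite $G$, the surgery obstruction map is studied in [TW, HMTW, HU]. Knowing that map still leaves an extension problem in the surgery sequence, and this problem is our subject.

### The classification

A Sylow 2-subgroup $P$ of a group acting freely on $S^n$ satisfies

$$(*)\qquad P \text{ is cyclic, or } P \text{ is generalized quaternion and } d \text{ is even.}$$

Put $a_j=2\cdot4^j$ if $P$ is quaternion and $j$ is even, and $a_j=4^j$ otherwise.

**Theorem A.** *For every spherical space form $X=S^n/G$,*
$$\mathcal S(X)\;\cong\;\widetilde L(G)\oplus\bigoplus_{j=1}^{c}\Big(\mathbb Z/\gcd(|G|,a_j)\ \oplus\ H_1(G;\mathbb Z/2)\Big).$$
*If $d$ is odd or $G$ is a 2-group, then $\widetilde L(G)$ is free abelian.*

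The quaternion answer differs from the cyclic one. For the groups of order 32 acting on $S^{11}$,
$$\mathcal S(S^{11}/C_{32})\cong\mathbb Z^{16}\oplus\mathbb Z/4\oplus\mathbb Z/16\oplus(\mathbb Z/2)^2,$$
$$\mathcal S(S^{11}/Q_{32})\cong\mathbb Z^{10}\oplus\mathbb Z/4\oplus\mathbb Z/32\oplus(\mathbb Z/2)^4.$$

### A formula for all finite groups

Let $M^n$ have fundamental group $G$ and classifying map $u:M\to BG$. Let $\mathcal R(G)$ be the $(-1)^d$-eigenspace of complex conjugation on $R(G)\otimes\mathbb Q$ modulo the regular representation. A structure $\sigma=[M'\to M]$ has the reduced ρ-invariant $\rho(\sigma)=\rho(M')-\rho(M)\in\mathcal R(G)$. An element $\rho\in\mathcal R(G)$ is determined by the rational numbers
$$\rho_V=\frac1{|G|}\sum_{g\ne1}\rho(g)\big(\overline{\chi_V(g)}-\dim V\big),\qquad V\in R(G).$$

A normal invariant $\eta\in\mathcal N(M)$ has surgery classes $\ell\in H^{4*}(M;\mathbb Z_{(2)})$ and $k\in H^{4*-2}(M;\mathbb Z/2)$ [MS, TW]. Let $\mathcal L(M)$ be the Morgan–Sullivan lift of the Hirzebruch class, $v$ the Wu class and $\delta$ the integral Bockstein. Put
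$$t(\eta)=u_*\big((\mathcal L(M)\,\ell+\delta(v\,Sq^1v\;k))\cap[M]\big),\qquad \kappa(\eta)=u_*\big(v^2k\cap[M]\big).\tag{1}$$
Let $\kappa_1$ be the component of $\kappa$ in $H_1(G;\mathbb Z/2)$. We use the same notation for a structure and for its normal invariant.

For $V\in R(G)$ let $s_j(V)$ be the $j$-th power sum of the Chern roots. Since $2^j/j!\in2\mathbb Z_{(2)}$ for $j\geq 1$, we can define
$$\Psi(V)=\dim V+\sum_{j\ge1}\frac{2^j}{j!}\,s_j(V)\ \in\ \prod_j H^{2j}(G;\mathbb Z_{(2)}).$$
Let $\langle\ ,\ \rangle$ be the sum, over $j\ge1$, of the perfect linking pairings
$$H^{2j}(G;\mathbb Z_{(2)})\times H_{2j-1}(G;\mathbb Z_{(2)})\to\mathbb Q/\mathbb Z_{(2)}.$$
Signs are fixed in §3.

**Theorem B.** *Let $G$ be any finite group and $\pi_1M=G$. For all $\sigma\in\mathcal S(M)$ and $V\in R(G)$,*
$$\rho_V(\sigma)\equiv-8\,\big\langle\Psi(V),\,u_*(\mathcal L(M)\,\ell(\sigma)\cap[M])\big\rangle\pmod{4\mathbb Z_{(2)}}.\tag{2}$$
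*Let $\mathcal P(M)$ be the group of pairs $(\rho,\eta)\in\mathcal R(G)\times\mathcal N(M)_{(2)}$ such that $\eta$ has zero surgery obstruction and (2) holds for all $V$. The map $\mathcal S(M)_{(2)}\to\mathcal P(M)$ has kernel the image of $\operatorname{Tors}L_{2d}(G)$, and its cokernel is killed by 4. It is onto if $d$ is odd and $SK_1(\mathbb ZG)$ has odd order.*

For smooth manifolds, the index theorem for flat bundles [APS] computes ρ modulo $\mathbb Z$; see also [RoW]. Surgery requires the finer modulus in (2). The class $\Psi$ occurs in the twisted signature formula of Atiyah and Meyer. Its 2-integrality is used in [RW] to prove multiplicativity of the signature modulo 4.

### Explicit invariants

Assume $(*)$. Embed $P$ in $S^1$ if it is cyclic, and in the normalizer of $S^1$ in $S^3$ if it is quaternion. Let $\chi$ be the standard character of $S^1$ and $x=c_1(\chi)$. Identify $R(S^3)=\mathbb Z[\chi+\chi^{-1}]$ and $H^*(BS^3)=\mathbb Z[x^2]$. With $U=\chi+\chi^{-1}-2$, define

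| | $V_j\in R(P)$ | $w_j\in \prod_i H^i(P;\mathbb Z_{(2)})$ |
|---|---|---|
| $d$ even | $(a_j/4^j)\,U^j$ | $\sinh^{2j}x$ |
| $d$ odd | $(\chi-\chi^{-1})\,U^{j-1}$ | $\tfrac12\sinh 2x\,\sinh^{2j-2}x$ |

These power series have coefficients in $\mathbb Z_{(2)}$. Let $\operatorname{res}$ denote passage to the cover with group $P$, and put $\tau_j(\eta)=\langle w_j,t(\operatorname{res}\eta)\rangle$. Define $r_j(\sigma)\in\mathbb Q/\mathbb Z_{(2)}$ by
$$r_j(\sigma)=\tau_j(\sigma)+\frac{\rho_{V_j}(\operatorname{res}\sigma)}{8a_j}\quad\text{if }a_j<|P|,\qquad r_j(\sigma)=\tau_j(\sigma)\quad\text{otherwise.}$$

**Theorem C.** *For every spherical space form $X=S^n/G$, the homomorphism $r_j$ takes values in the cyclic subgroup of order $\gcd(|G|,a_j)$. The following sequence is split exact:*
$$0\to\operatorname{Tors}\widetilde L(G)\to\mathcal S(X)\xrightarrow{(\rho,\,r_j,\,k_{4j-2})}\operatorname{im}\rho\oplus\bigoplus_{j=1}^c\Big(\mathbb Z/\gcd(|G|,a_j)\oplus H^{4j-2}(X;\mathbb Z/2)\Big)\to0.$$

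For cyclic $G$ this answers the question of Macko and Wegner. It gives complete and independent invariants for every fake lens space, with no choice of splitting.

Theorems A and C follow from a result on general manifolds. We write $\operatorname{Tors}_2$ for 2-primary torsion.

**Theorem D.** *Let $M^n$ have finite fundamental group $G$ whose Sylow 2-subgroup satisfies $(*)$. Put*
$$K(M)=\{\eta\in\operatorname{Tors}_2\mathcal N(M):\ \kappa_1(\eta)=0,\ \ a_j\tau_j(\eta)=0\text{ for }1\le j\le c\}.$$
*Then $0\to\operatorname{Tors}\widetilde L(G)\to\operatorname{Tors}_2\mathcal S(M)\to K(M)\to0$ is split exact.*

We do not address which simple homotopy types contain space forms. Nor do we evaluate $\operatorname{Tors}\widetilde L(G)$ in general. This is an arithmetic invariant of $G$ and of $d$ modulo 2, for which see [W2, HT].

## 2. Preliminaries

We use the following known results.

**(Q1) The surgery sequence** [Ra, Ni]. Let $\mathbb L$ be the 1-connective quadratic $L$-spectrum of $\mathbb Z$. For a connected space $Y$ with $\pi_1Y=G$ there is an exact sequence of abelian groups
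$$H_{2d}(Y;\mathbb L)\to L_{2d}(G)\xrightarrow{\partial}\mathcal S(Y)\to\mathcal N(Y)\xrightarrow{\theta}L_n(G),\qquad\mathcal N(Y)=H_n(Y;\mathbb L).$$
It is functorial in $Y$ and has transfers for finite covers. For an $n$-manifold it is the geometric surgery sequence.

If $X$ is a spherical space form, then $X\to BG$ is $n$-connected. Hence $\mathcal S(X)\cong\mathcal S(BG)$ and $\mathcal N(X)\cong\mathcal N(BG)$.

**(Q2) The 2-local splitting** [TW]. A splitting of the spectrum $\mathbb L_{(2)}$ gives
$$\mathcal N(Y)_{(2)}\cong\bigoplus_{i\ge1}H_{n-4i}(Y;\mathbb Z_{(2)})\oplus\bigoplus_{i\ge1}H_{n-4i+2}(Y;\mathbb Z/2),$$
compatibly with maps and transfers. For $Y=BG$ we call the two components $t$ and $\kappa$. On classes coming from a manifold they are given by (1).

**(Q3) Wall groups** [W2, HT]. The group $L_{2d}(G)$ is finitely generated. The kernel of the multisignature is its torsion subgroup, which is a 2-group.

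For cyclic $G$, the group $\widetilde L(G)$ is torsion free, and the multisignatures are the elements $4(z+(-1)^d\bar z)$ with $z\in R(G)$; see [MW2, Theorem 2.1].

For a quaternion 2-group $P$, we have $SK_1(\mathbb ZP)=0$ [Ol, 14.4], and $L_0(P)$ is torsion free [W2, VI, §5.2].

**(Q4) Closed manifold obstructions** (Taylor–Williams and [HMTW]; see [HU, Theorem A]). If $P$ is a 2-group satisfying $(*)$ and $\eta\in\mathcal N(BP)_{(2)}$, then $\theta(\eta)=0$ if and only if $\kappa_1(\eta)=0$.

**(Q5) Odd order** [W1, 14E]; see [MW2, Theorem 4.2]. If $C$ is cyclic of odd order, then $\mathcal S(BC)$ is torsion free.

**The ρ-invariant on $\mathcal S(BG)$.** Rationally, $\partial$ identifies $\widetilde L(G)$ with $\mathcal S(BG)$. So the multisignature extends uniquely to a homomorphism $\rho:\mathcal S(BG)\to\mathcal R(G)$.

Its composite with $u_*$ is the geometric reduced ρ-invariant; compare [CM]. To see this, note that $\Omega_n^{STOP}(BG\times\mathrm{G/TOP})$ is torsion. So $m$ copies of a given structure $\sigma$ bound a normal map over $BG$, for some $m>0$. The surgery obstruction $y\in L_{2d}(G)$ of this map satisfies $\partial y=m\,u_*\sigma$. Its multisignature is $m\rho(\sigma)$, by the definition of ρ.

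**Lemma 2.1.** *The map $\Psi$ is a natural ring homomorphism, and $\Psi(\operatorname{Ind}_H^GW)=\operatorname{cor}_H^G\Psi(W)$. In particular $\Psi(V)=\dim V$ for every virtual permutation representation $V$.*

*Proof.* Rationally, the universal class is $\sum2^j\mathrm{ch}_j$. It is additive and multiplicative over $\mathbb Z_{(2)}$ because $BU\times BU$ has torsion-free cohomology.

By Adams' integrality theorem [Ad], $2^j\mathrm{ch}_j$ lifts to a map of spectra $ku\to\Sigma^{2j}H\mathbb Z_{(2)}$. On $\mathbb Z\times BU$ this lift is our class, again by torsion-freeness. Maps of spectra commute with transfers, and the transfer in $K$-theory is induction. ∎

For $\sigma\in\mathcal S(BG)_{(2)}$ define the *defect*
$$D_V(\sigma)=\tfrac18\rho_V(\sigma)+\langle\Psi(V),t(\sigma)\rangle\ \in\mathbb Q/\mathbb Z_{(2)}.$$
It is additive in $V$ and $\sigma$, and it vanishes for trivial $V$. The $\delta$-term in (1) is killed by 2, and $\Psi(V)-\dim V$ is divisible by 2. Hence (2) says exactly that $2D_V(u_*\sigma)=0$.

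For a group homomorphism $f$, and for $W\in R(H)$ of dimension zero with $H\le G$, we have
$$D_V(f_*\sigma)=D_{f^*V}(\sigma),\qquad D_{\operatorname{Ind}W}(\sigma)=D_W(\operatorname{res}_H\sigma).\tag{3}$$
For the ρ-term it suffices to check this on multisignatures, where it is naturality and Frobenius reciprocity. For the other term use (Q2), Lemma 2.1 and the adjointness of the homology and cohomology transfers.

## 3. Cyclic groups

Let $C\subset S^1$ have order $N$. Let $X=S^{2d-1}/C$ be the standard lens space, with projection $p:X\to\mathbb{CP}^{d-1}$. Put $f(\zeta)=(1+\zeta)/(1-\zeta)$. We use Wall's sign convention, in which $X$ has ρ-invariant $f^d$. We normalize the linking pairing by $\langle x^d,[X]\rangle=1/N$.

Call an element of $\mathcal S(X)=\mathcal S(BC)$ *fibred* if it is pulled back from $\mathcal S(\mathbb{CP}^{d-1})$. For $\eta_0\in[\mathbb{CP}^{d-1},\mathrm{G/TOP}]$ let $e_i\in\mathbb Z$ be the surgery obstruction along $\mathbb{CP}^{2i}$, for $1\le i\le c$. We quote two formulas.

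* A fibred structure coming from a structure with normal invariant $\eta_0$ has
$$\rho=8\sum_{i=1}^{\lfloor d/2\rfloor-1}e_i\,(f^{d-2i}-f^{d-2i-2})$$
[W1, Theorem 14C.4].
* If $d$ is odd and $N$ is even, any structure with normal invariant $p^*\eta_0$ has ρ equal to this sum plus $8e_cf$, modulo $4R(C)$ [MW2, Lemma 3.13].

Since $e^{2x}-1\in2x\,\mathbb Z_{(2)}[[x]]$, the series $T=\tanh x$ is a coordinate on $\mathbb Z_{(2)}[[x]]$. So we may write $\ell(\eta_0)=\sum_{i=1}^cq_iT^{2i}$ with $q_i\in\mathbb Z_{(2)}$. As $dx=dT/(1-T^2)$,
$$e_i=\operatorname{Res}_{x=0}\frac{\ell\,dx}{T^{2i+1}}=q_1+\dots+q_i.$$
Up to an additive constant in $8\mathbb Z$, both quoted expressions therefore equal
$$8\sum_{i=1}^c q_if^{d-2i}.\tag{4}$$
Here we use that $e_c=0$ for a fibred structure when $d$ is odd.

**Lemma 3.1.** *For $j\ge0$ and $m\in\mathbb Z$,*
$$\frac1N\sum_{\zeta^N=1,\ \zeta\ne1}f(\zeta)^j(\zeta^{-m}-1)\equiv-\frac1N\operatorname{Res}_{x=0}\frac{(e^{2mx}-1)\,dx}{x\,T^j}\pmod{\mathbb Z_{(2)}}.$$

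*Proof.* The left side is the sum of the residues of
$$\omega=\frac{f(z)^j(z^{-m}-1)\,dz}{z(z^N-1)}$$
at the $N$-th roots of unity other than 1. The residues at $0$ and $\infty$ are integers. So the left side is congruent to $-\operatorname{Res}_{z=1}\omega$.

The substitution $z=e^{-2x}$ gives $\omega=T^{-j}(e^{2mx}-1)(1+\coth Nx)\,dx$. Now use that $1+\coth Nx-\frac1{Nx}\in\mathbb Z_{(2)}[[x]]$. ∎

**Proposition 3.2.** *Let $C$ be cyclic and $\sigma\in\mathcal S(BC)_{(2)}$.*

1. *If $\sigma$ is fibred, then $D_V(\sigma)=0$ for all $V$.*
2. *In general, $2D_V(\sigma)=0$ for all $V$.*
3. *If $b$ is a real linear character, then $D_b(\sigma)=0$.*
4. *If $d$ is even, every class in $\mathcal N(BC)_{(2)}$ with $t=0$ and $\kappa_1=0$ lifts to an element of $\mathcal S(BC)_{(2)}$ with $\rho=0$.*

*Proof.* The manifold $X$ is stably complex, so $Sq^1v=0$, and $\mathcal L(X)=(x/T)^d$. For the normal invariant $p^*\eta_0$ this gives
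$$\langle\Psi(\chi^m),t\rangle=\frac1N\,[x^d]\Big((e^{2mx}-1)\,(x/T)^d\,\ell\Big)=\frac1N\sum_iq_i\operatorname{Res}_{x=0}\frac{(e^{2mx}-1)\,dx}{x\,T^{d-2i}}.$$
Comparing with (4) and Lemma 3.1 proves assertion 1. The case $j=0$ of the lemma shows that the additive constant does not matter.

If $N$ is odd, then $\mathcal N(BC)_{(2)}=0$ and the other assertions follow from (Q3). So let $N$ be even. The map $p^*$ is onto in even-degree cohomology, hence onto on 2-local normal invariants. After passing to an odd multiple, we may assume that the normal invariant in question is $p^*\eta_0$.

Let $d$ be odd. The same comparison, using the second quoted formula, gives assertion 2. Assertion 3 holds because $\rho_b=0$ and $\Psi(b)=1$.

Let $d$ be even. By (1), $\kappa_1(p^*\eta_0)$ vanishes exactly when $(v^2k)[\mathbb{CP}^{d-1}]$ does. This number is the surgery obstruction of $\eta_0$. So every class with $\kappa_1=0$ is realized by a fibred structure. If also $t=0$, we can choose $\ell(\eta_0)=0$, which proves assertion 4.

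Finally, $\kappa_1(\sigma)=0$ by (Q4) applied to the quotient $C_2$. Hence $\sigma$ is a fibred structure plus $\partial y$ for some $y$. By (Q3), $\rho_V(\partial y)\in4\mathbb Z$ and $\rho_b(\partial y)\in8\mathbb Z$. This proves assertions 2 and 3. ∎

## 4. Lattices of multisignatures

The arguments in this section follow Wall's arithmetic method [W2]. We give them because we need the exact lattices.

Let $h$ be the standard $(-1)^d$-hermitian hyperbolic matrix of size $2r$ over $\mathbb ZG$. Write $SL(R)$ for the elements of $GL_{2r}(RG)$ of reduced norm 1. Call a matrix *$R$-standard* if it equals $a^*ha$ for some $a\in SL(R)$. Let $SU\subset SL$ be the stabilizer of $h$, which is a connected algebraic group over $\mathbb Q$. Let $L'$ denote the $L$-groups with torsions in $SK_1(\mathbb ZG)$.

**Lemma 4.1.** *Let $\lambda$ be a matrix over $\mathbb QG$ that is $\mathbb Q_p$-standard for every prime $p$. Then its multisignature is that of an element of $L'_{2d}(\mathbb ZG)$.*

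*Proof.* By Lang's theorem and Hensel's lemma, $\lambda$ is $\mathbb Z_p$-standard for almost all $p$. So $\lambda=a^*ha$ for a point $a$ of $SL$ over the finite adeles. Strong approximation [PR, Theorem 7.12] gives $a=a_0\gamma$ with $a_0\in SL(\widehat{\mathbb Z})$ and $\gamma\in SL(\mathbb Q)$.

The rational matrix $(\gamma^{-1})^*\lambda\gamma^{-1}=a_0^*ha_0$ is integral, unimodular and even, since these conditions are local. It has the same reduced norm as $h$, so its Whitehead torsion lies in $SK_1(\mathbb ZG)$. ∎

Put $\Lambda=\{\rho\in\mathcal R(G):\rho_V\in4\mathbb Z\text{ for all }V\}$.

**Lemma 4.2.** *We have $4\Lambda\subset\rho(\partial L_{2d}(G))$. If $d$ is odd and $SK_1(\mathbb ZG)$ has odd order, then $\Lambda\subset\rho(\partial L_{2d}(G))$.*

*Proof.* Take an element of $2\Lambda$, or of $\Lambda$ if $d$ is odd. Represent it by a virtual character $m$ not containing the trivial character. For large $r$ it is the multisignature of a form of rank $2r$ over $\mathbb RG$.

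The real symmetric components of this form have signature divisible by 8, so they have the discriminant and Clifford invariant of $h$. The complex and quaternionic hermitian components have signature divisible by 4, so their determinants have the sign of those of $h$. Therefore the form comes from a class in $H^1(\mathbb R,\widetilde{SU})$ that dies in $H^1(\mathbb R,SL)$. Here $\widetilde{SU}$ is the simply connected cover.

For a simply connected semisimple group, $H^1(\mathbb Q_p,-)$ is trivial and $H^1(\mathbb Q,-)\to H^1(\mathbb R,-)$ is bijective [PR, Theorems 6.4 and 6.6]. Apply this to $\widetilde{SU}$ and to $SL$. We obtain a class in the kernel of $H^1(\mathbb Q,SU)\to H^1(\mathbb Q,SL)$ that is trivial at every $p$ and has the given real component. This is a matrix as in Lemma 4.1 with multisignature $m$.

Finally, by the Rothenberg sequence, the cokernel of $L^s_{2d}\to L'_{2d}$ embeds in $\widehat H^*(C_2;SK_1(\mathbb ZG))$. This group is killed by 2, and it vanishes if $SK_1(\mathbb ZG)$ has odd order. ∎

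Now let $P$ be quaternion of order $2N$, and let $C=P\cap S^1$. Put $\psi_m=\operatorname{Ind}_C^P\chi^m$. The irreducible characters of $P$ are four real linear characters and the $\psi_m$ with $0<m<N/2$. These $\psi_m$ are of quaternionic type for odd $m$ and of real type for even $m$.

Define the group of *admissible* characters of a 2-group $P$ satisfying $(*)$ as follows.

* If $P$ is cyclic, it is generated by the real linear characters and the $\chi^m+(-1)^d\chi^{-m}$.
* If $P$ is quaternion, it is generated by the linear characters, the $\psi_m$ with $m$ odd, the $2\psi_m$ with $m$ even, and the sums over Galois orbits of the irreducible $\psi_m$ with $m$ even.

**Proposition 4.3.** *Let $P$ be a 2-group satisfying $(*)$. The multisignature maps $\widetilde L(P)$ isomorphically onto*
$$\{\rho\in\mathcal R(P):\ \rho_V\in8\mathbb Z\text{ for all admissible }V\}.$$

*Proof.* Injectivity and the cyclic case are (Q3). Let $P$ be quaternion.

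The algebra $\mathbb QP$ has one factor that is a totally definite quaternion algebra with its canonical involution. It carries the $\psi_m$ with $m$ odd. Hermitian matrices over it have a Moore determinant $\operatorname{Pf}$ with values in the centre. This is the product of the entries on diagonal matrices, and it satisfies
$$\operatorname{Pf}(a^*\lambda a)=\operatorname{Nrd}(a)\operatorname{Pf}(\lambda).$$
The multiplicity of $\psi_m$ in a multisignature is twice the quaternionic signature at the corresponding real place.

Every other factor is a matrix algebra over a totally real field $F$. By Morita equivalence, a hermitian form over it is a quadratic form over $F$. The signatures of this form are the multiplicities of the characters in one Galois orbit.

*Necessity.* Let $\lambda$ be a simple even form whose augmentation has signature zero. Its reduction modulo the radical of the complete local ring $\mathbb Z_2P$ is a hyperbolic quadratic form. By lifting, $\lambda=a^*ha$ for some $a\in GL_{2r}(\mathbb Z_2P)$.

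The involution is trivial on the centre, so $\operatorname{Nrd}(a)^2=\operatorname{Nrd}(\lambda)/\operatorname{Nrd}(h)$. This has finite order because $\lambda$ is simple. By [W3] (see [Ol, Ch. 7]), the torsion subgroup of $\operatorname{Nrd}K_1(\mathbb Z_2P)$ is $\operatorname{Nrd}(\pm P)$. After multiplying one basis vector by an element of $\pm P$, we may therefore assume that $\lambda$ is $\mathbb Z_2$-standard.

It follows that $\operatorname{Pf}\lambda=\operatorname{Pf}h$. So the quaternionic signatures are divisible by 4, and $\rho_{\psi_m}\in8\mathbb Z$ for odd $m$.

It also follows that each quadratic form over a field $F$ as above has the discriminant of the hyperbolic form, and is hyperbolic at the dyadic prime. At an odd prime it is similar to a unimodular form with that discriminant, so it is hyperbolic there too.

The discriminant condition makes its signatures divisible by 4. By Hilbert reciprocity, an even number of them are congruent to 4 modulo 8. So their sum is divisible by 8. These are the remaining conditions, since $F=\mathbb Q$ for a linear character.

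*Sufficiency.* Suppose the multiplicities satisfy the conditions, and take $r$ large. Over each $F$ there is a quadratic form with the given signatures that is hyperbolic at all finite primes [OM, 72:1]. Choose a basis in which its determinant equals that of the hyperbolic form. The local isometries then have determinant $\pm1$, and composing with a reflection makes the determinant 1.

Over the quaternion factor, take a diagonal form with central entries, with the required signs and with product $\operatorname{Pf}h=(-1)^r$. At finite primes, hermitian forms over this factor are classified by rank. Any isometry with $h$ has reduced norm 1, by the formula for $\operatorname{Pf}$.

Lemma 4.1 and $SK_1(\mathbb ZP)=0$ finish the proof. ∎

## 5. Proof of Theorem B

By the dimension-zero form of Brauer's theorem [De, Proposition 1.5],
$$V-\dim V=\sum_i n_i\operatorname{Ind}_{H_i}^G(\chi_i-1)$$
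with $n_i\in\mathbb Z$ and linear characters $\chi_i$. Regard $\chi_i$ as a homomorphism onto a finite subgroup of $S^1$. For $\sigma\in\mathcal S(BG)$, formula (3) gives
$$D_V(\sigma)=\sum_in_i\,D_\chi\big((\chi_i)_*\operatorname{res}_{H_i}\sigma\big).$$
Each term is killed by 2, by Proposition 3.2. This proves (2).

An element in the kernel of $\mathcal S(M)_{(2)}\to\mathcal P(M)$ has the form $\partial y$, where we may take $y$ to have zero augmentation. The multisignature of $y$ is a multiple of the regular representation and does not contain the trivial character. So it is zero, and $y$ is torsion. Conversely, $\partial y$ lies in the kernel whenever $y$ is torsion.

Every normal invariant with zero obstruction lifts to a structure, and that structure satisfies (2). Hence the cokernel is $\big(\Lambda/\rho(\partial L_{2d}(G))\big)_{(2)}$. Lemma 4.2 gives the remaining assertions. ∎

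## 6. The exact congruences for cyclic and quaternion 2-groups

For quaternion groups, Theorem B loses a factor of 2 that matters for the classification. The next proposition recovers it.

**Proposition 6.1.** *Let $P$ be a 2-group satisfying $(*)$. Then $D_V(\sigma)=0$ for all admissible $V$ and all $\sigma\in\mathcal S(BP)_{(2)}$.*

*Proof.* The class $t$ pairs only with the groups $H^{2j}$ with $j\equiv d$ modulo 2. Hence $D_{\bar V}=(-1)^dD_V$, and the cyclic case follows from Proposition 3.2.

Let $P$ be quaternion and $d=2e$. A linear character factors through $C_2$, so its defect vanishes identically, by (3) and Proposition 3.2(3). By (Q1), (Q2) and (Q4), it suffices to prove the assertion for three families of elements:

* (i) the image of $\partial$;
* (ii) one lift of each class with $t=0$ and $\kappa_1=0$;
* (iii) one lift of each class with $\kappa=0$.

Family (i) is covered by Proposition 4.3.

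For (ii), the class lies in $\bigoplus_{j\ge1}H_{4j+1}(P;\mathbb Z/2)$. Every nonzero element of $H^1(P;\mathbb Z/2)$ is nonzero on some cyclic subgroup. Multiplication by $x^{2j}$ is a periodicity isomorphism for $P$ and all its subgroups, so the same holds in degree $4j+1$. Dually, $H_{4j+1}(P;\mathbb Z/2)$ is generated by the images of the homology of cyclic subgroups. By Proposition 3.2(4), the class has a lift with $\rho=0$. As $t=0$, all defects of this lift vanish.

For (iii), let $\Gamma$ be the normalizer of $S^1$ in $S^3$. Consider the bundle projections
$$X=S^{4e-1}/P\ \longrightarrow\ B=S^{4e-1}/\Gamma\ \longrightarrow\ \mathbb{HP}^{e-1}.$$
The powers of $x^2$ generate the groups $H^{4i}(X;\mathbb Z)$. So, up to an odd multiple, a class with $\kappa=0$ is pulled back from some $\eta_0\in[\mathbb{HP}^{e-1},\mathrm{G/TOP}]$.

The manifold $B$ is nonorientable of dimension $4e-2\ge6$, with universal cover $\mathbb{CP}^{d-1}$ and fundamental group $C_2$. Its surgery obstruction group is $\mathbb Z/2$, detected by the Arf invariant [W1, Theorem 13A.1]. By Sullivan's formula [W1, 13B], that invariant is $(v^2k)[B]$. It vanishes on the pullback of $\eta_0$, since $k(\eta_0)=0$ for degree reasons.

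So the pullback of $\eta_0$ is the normal invariant of a homotopy equivalence $B'\to B$. This equivalence is simple because $Wh(C_2)=0$. Pulling back the circle bundle $X\to B$ gives a simple structure $\sigma$ on $X$ with the required normal invariant.

The structure $\operatorname{res}_C\sigma$ is pulled back from the double cover of $B'\to B$, which is a structure on $\mathbb{CP}^{d-1}$. So it is fibred. Now $\psi_m$ is $\operatorname{Ind}_C^P(\chi^m-1)$ plus two linear characters. By (3) and Proposition 3.2(1),
$$D_{\psi_m}(\sigma)=D_{\chi^m}(\operatorname{res}_C\sigma)=0$$
for every $m$. ∎

We now diagonalize these congruences. Put $A=\bigoplus_{i=1}^cH_{n-4i}(P;\mathbb Z_{(2)})$.

**Lemma 6.2.** *The characters $V_j$ are admissible, and $\Psi(V_j)=a_jw_j$. The map*
$$A\to(|P|^{-1}\mathbb Z/\mathbb Z)^c,\qquad t\mapsto(\langle w_j,t\rangle)_{1\le j\le c},$$
*is an isomorphism. An element $t\in A$ pairs to zero with $\Psi(V)$ for all admissible $V$ if and only if $a_j\langle w_j,t\rangle=0$ for $1\le j\le c$.*

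*Proof.* We have
$$\Psi(U)=4\sinh^2x,\qquad\Psi(\chi-\chi^{-1})=4\cdot\tfrac12\sinh2x.$$
Both $\sinh^2x=\frac12(\cosh2x-1)$ and $\frac12\sinh2x$ lie in $\mathbb Z_{(2)}[[x]]$. Multiplicativity gives $\Psi(V_j)=a_jw_j$.

The group $A$ is dual to $\bigoplus_{j=1}^cH^{4j}(P)$ if $d$ is even, and to $\bigoplus_{j=1}^cH^{4j-2}(P)$ if $d$ is odd. Each summand is cyclic of order $|P|$, generated by $x^{2j}$ or $x^{2j-1}$ respectively. This generator is the leading term of $w_j$. That gives the isomorphism, and it shows that $w_j$ pairs trivially with $A$ for $j>c$.

By Lemma 2.1, it now suffices to show that the admissible group is generated by the $V_j$, for $j\ge1$, together with some virtual permutation characters. Real linear characters are virtual permutation characters.

For cyclic $P$ and even $d$, the elements $1$ and $\chi^m+\chi^{-m}$ span $\mathbb Z[U]$. For odd $d$, the elements $\chi^m-\chi^{-m}$ span $(\chi-\chi^{-1})\mathbb Z[U]$. This settles the cyclic case.

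Let $P$ be quaternion. A Galois orbit of real-type $\psi_m$ consists of the faithful irreducible characters of a dihedral quotient of $P$. Its sum is the permutation character on the vertices of a regular polygon, minus the permutation character on pairs of opposite vertices.

Modulo linear characters, $\psi_m$ is the restriction of $\chi^m+\chi^{-m}\in R(S^3)$. For $m\ge1$ this is a monic polynomial of degree $m$ in $y=\chi+\chi^{-1}$, and it is odd or even according to the parity of $m$. So the remaining generators, together with 1, span the polynomials whose reduction modulo 2 is a sum of a constant and odd powers of $y$. Since $U\equiv y$ modulo 2, this group has basis $1,U,2U^2,U^3,2U^4,\dots$, that is, $1,V_1,V_2,\dots$. ∎

## 7. Proofs of Theorems D, C and A

### Proof of Theorem D

We localize at 2.

*The case $G=P$.* The map $H_{2d}(M;\mathbb L)\to L_{2d}(P)$ factors through $H_{2d}(BP;\mathbb L)$, which is $L_{2d}(1)$ plus a torsion group. Since $\widetilde L(P)$ is torsion free, the image is exactly $L_{2d}(1)$. So
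$$0\to\widetilde L(P)\to\mathcal S(M)\to\mathcal N(M)$$
is exact, and $\operatorname{Tors}\mathcal S(M)$ injects into $\mathcal N(M)$.

A torsion structure has $\rho=0$. Its normal invariant lies in $K(M)$, by (Q4), Proposition 6.1 and Lemma 6.2.

Conversely, let $\eta\in K(M)$. By (Q4) it lifts to a structure $\sigma$. By Proposition 6.1 and Lemma 6.2, $\rho_V(\sigma)\in8\mathbb Z_{(2)}$ for all admissible $V$. By Proposition 4.3 we can change the lift so that $\rho(\sigma)=0$. Since $\eta$ is torsion, a nonzero multiple of $\sigma$ lies in $\widetilde L(P)$. This multiple has zero multisignature and so vanishes. Thus $\sigma$ is torsion.

*The general case.* Let $M_P\to M$ be the cover with group $P$. Let $\phi=\operatorname{ind}\circ\operatorname{res}$ be the transfer followed by the projection. This is an endomorphism of the surgery sequence of $M$. By the Atiyah–Hirzebruch spectral sequence it is an automorphism of $H_*(M;\mathbb L)$, because $[G:P]$ is odd.

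In particular every class in $H_{2d}(M;\mathbb L)$ comes from $M_P$. So its image in $L_{2d}(G)$ lies in $L_{2d}(1)$. We obtain an exact sequence
$$0\to\widetilde L(G)\to\mathcal S(M)\to\mathcal N(M),\tag{5}$$
compatible with $\operatorname{res}$ and $\operatorname{ind}$.

Tensor (5) with the 2-adic integers. This does not change 2-primary torsion. By Fitting's lemma, a finitely generated $\mathbb Z_2$-module $E$ with an endomorphism $\phi$ splits as $E'\oplus E''$, with $\phi$ bijective on $E'$ and topologically nilpotent on $E''$. The splitting is natural and exact.

Since $\mathcal N(M)''=0$, we have $\mathcal S(M)''=\widetilde L(G)''$. The map $\operatorname{res}$ embeds $\widetilde L(G)'$ in $\widetilde L(P)\otimes\mathbb Z_2$, so $\widetilde L(G)'$ is torsion free. It follows that
$$\operatorname{Tors}_2\mathcal S(M)=\operatorname{Tors}\widetilde L(G)\oplus\operatorname{Tors}\mathcal S(M)',$$
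and that the second summand injects into $\mathcal N(M)$.

It remains to identify its image. The transfer is injective on $H_1(G;\mathbb Z/2)$. So a torsion class $\eta$ lies in $K(M)$ if and only if $\operatorname{res}\eta\in K(M_P)$. By the first case, the image is contained in $K(M)$.

Conversely, let $\eta\in K(M)$, and choose a torsion structure $\sigma$ on $M_P$ lifting $\operatorname{res}\eta$. Then $\operatorname{ind}\sigma$ is torsion and lifts $\phi(\eta)$. Project it to $\mathcal S(M)'$ and apply $\phi^{-1}$. The result is a torsion element of $\mathcal S(M)'$ lifting $\eta$. ∎

### Proof of Theorems C and A

*There is no odd torsion.* Let $\sigma\in\mathcal S(X)$ have odd prime order $p$. A Sylow $p$-subgroup of $G$ is cyclic, so $\sigma$ transfers to zero on the corresponding cover, by (Q5). That transfer is injective on $\mathcal N(X)_{(p)}$. Hence $\sigma$ lies in the image of $\partial$. This image is a quotient of $\widetilde L(G)$ by a finite subgroup, so it has no odd torsion, by (Q3). This is a contradiction.

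*The group $K(X)$.* If $P$ is cyclic, then $G$ has a normal 2-complement, so $G$ and $P$ have the same 2-local homology. If $P$ is quaternion, the 2-primary cohomology of $G$ has period 4 [Sw]. In both cases the transfer
$$H_{n-4i}(G;\mathbb Z_{(2)})\to H_{n-4i}(P;\mathbb Z_{(2)}),\qquad 1\le i\le c,$$
is an injection between groups of order $|P|$, hence an isomorphism. In both cases we also have
$$H^{4j-2}(X;\mathbb Z/2)\cong H_{n-4j+2}(G;\mathbb Z/2)\cong H_1(G;\mathbb Z/2),\qquad 1\le j\le c.$$

By (1), the components of $\kappa$ other than $\kappa_1$ are obtained from $k_2,k_6,\dots,k_{4c-2}$ by Poincaré duality and a unitriangular substitution. So (Q2) and Lemma 6.2 show that
$$(\tau_j,k_{4j-2})_j:\ K(X)\longrightarrow\bigoplus_{j=1}^c\Big(\mathbb Z/\gcd(|G|,a_j)\oplus H^{4j-2}(X;\mathbb Z/2)\Big)\tag{6}$$
is an isomorphism.

*The invariants.* If $a_j<|P|$, then $a_jr_j(\sigma)=D_{V_j}(\operatorname{res}\sigma)=0$ by Proposition 6.1. Otherwise $r_j=\tau_j$ is killed by $|P|$. So $r_j$ has the stated range.

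The group $\mathcal N(X)$ is finite. By (Q3), the kernel of ρ is therefore $\operatorname{Tors}\mathcal S(X)$, and $\operatorname{im}\rho$ is free of the same rank as $\widetilde L(G)$. On the kernel of ρ we have $r_j=\tau_j$. Theorem C now follows from Theorem D and (6). It gives the formula of Theorem A, because $\widetilde L(G)\cong\operatorname{Tors}\widetilde L(G)\oplus\operatorname{im}\rho$.

*Freeness of $\widetilde L(G)$.* For 2-groups this is (Q3). Let $d$ be odd. Then all Sylow subgroups of $G$ are cyclic, so $SK_1$ vanishes for all subgroups [Ol, 14.2].

The period of $G$ divides $2d$, so it is not divisible by 4. A 2-group acting nontrivially on a cyclic group of odd order would force the period to be divisible by 4. Hence every 2-hyperelementary subgroup $H$ of $G$ is cyclic.

By Dress induction ([Dr]; [W2, VI, §2.1]), the identity of $L_{2d}(G)_{(2)}$ is a sum of homomorphisms that factor through induction from the groups $L_{2d}(H)_{(2)}$. The torsion of each of these lies in $L_{2d}(1)$, by (Q3). So the same holds for $L_{2d}(G)$, and its direct summand $\widetilde L(G)$ is free. ∎
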